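\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\Teich}{\mathit{Teich}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\sim_{\pi/2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\medskip}

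\begin{document}

\begin{center}
\Large\bf
The twistor diameter of the moduli space\\
of a compact hyperk\"ahler manifold.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\hspace{0.06\linewidth}\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}. Let $M$ be a compact hyperk\"ahler manifold, with no
condition on its holonomy or fundamental group. We prove that any two
points in a connected component of its Teichm\"uller space are joined by
four twistor lines. This bound is attained in every known deformation type
of simple hyperk\"ahler manifolds. For simple $M$ we find the least number
of lines for every pair of points. When markings are forgotten, the optimal
bound is two: any two deformation equivalent compact hyperk\"ahler manifolds
are hyperk\"ahler rotations of one complex manifold.
\end{minipage}

\section{The twistor lines.}

Let $M$ be a compact connected manifold which carries a hyperk\"ahler
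structure $(g,I,J,K)$. A complex structure is {\bf of hyperk\"ahler type}
if it is a member of such a structure. By the Calabi--Yau theorem, this
means that it is K\"ahler and holomorphically symplectic. Let $\Teich$ be the
space of these complex structures modulo isotopy, and let $\Comp$ be a
connected component of $\Teich$. We call $M$ {\bf simple} if $\pi_1(M)=0$
and $\dim H^{2,0}(M)=1$. In that case $\Comp$ is also a component of the
marked moduli space.\footnote{This is a part of the global Torelli theorem.
It also follows from Section \ref{s:prod}, where we construct a surjective
section of the map from $\Comp$ to the marked component.}

The complex structures $aI+bJ+cK$ with $a^2+b^2+c^2=1$ trace out a
{\bf twistor line} in $\Teich$. A line through $x$ also passes through the
conjugate structure $\bar x$.

\begin{definition}
For $0<\theta<\pi$, we write $x\sim_\theta y$ if there is a hyperk\"ahler
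structure for which $I$ represents $x$ and $I\cos\theta+J\sin\theta$
represents $y$. This relation is symmetric. When $\theta=\pi/2$, we call $y$
a {\bf hyperk\"ahler rotation} of $x$. The {\bf twistor distance} $d(x,y)$
is the least $n\geq1$ for which there are twistor lines
$\ell_1\ni x,\ \ell_2,\dots,\ \ell_n\ni y$, each meeting the next.
\end{definition}

\begin{theorem}\label{t:V}
(Verbitsky, \cite{V1}, Theorem 3.1)
If $M$ is simple, then $d(x,y)$ is finite for all $x,y\in\Comp$.
\end{theorem}

Uniform bounds were later obtained in the period domain. Nearby periods are
joined by three lines (\cite{H2}, \S3.2), and chains of four or five generic
lines between arbitrary periods are used in \cite{V2}, Proposition 5.8, and
\cite{AV1}, \S5.2. The lift of such a chain to $\Comp$ reaches the prescribed
ends only up to non-separable points. This is corrected by adding a line at
each end, as in \cite{MMV}, \S2. For complex tori, the analogue of Theorem
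\ref{t:V} is due to Buskin and Izadi \cite{BI}. Our first result is the
optimal bound in $\Comp$ itself, without the assumption that $M$ is simple.

\begin{theorem}\label{t:four}
Let $M$ be any compact hyperk\"ahler manifold. Then $d(x,y)\leq4$ for all
$x,y\in\Comp$. If $M$ is simple and $b_2\geq4$, there is a path of four lines
from $x$ to $y$ whose three vertices have trivial Picard group.
\end{theorem}

For simple $M$ we compute $d$ completely. Let $(\cdot,\cdot)$ be the
Bogomolov--Beauville form on $H^2(M,\R)$, of signature $(3,b_2-3)$. Denote by
$P_x$ the positive plane of real classes in $H^{2,0}_x\oplus H^{0,2}_x$, by
$\Kah(x)\subset P_x^\perp$ the K\"ahler cone, and by
\[ N_x=\{z\in P_x^\perp\ |\ (z,\omega)\geq0\text{ for all }\omega\in\Kah(x)\} \]
its dual cone. We call $x$ and $y$ {\bf opposed} if both $N_x\cap N_y$ and
$N_x\cap(-N_y)$ contain non-zero vectors.

\begin{theorem}\label{t:dist}
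Let $M$ be simple, $x,y\in\Comp$, $y\neq x,\bar x$, and put
$k=\dim(P_x+P_y)-2$. If $k=0$, then $d(x,y)=3$. If $k=1$ or $2$, then
\[
d(x,y)=\begin{cases}
k&\text{if $P_x+P_y$ meets both $\Kah(x)$ and $\Kah(y)$,}\\
k+2&\text{if $x$ and $y$ are opposed,}\\
k+1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{c:diam}
For simple $M$, the maximum of $d$ on $\Comp$ is given by the table
\[
\begin{array}{l|cccc}
 & b_2=3 & b_2=4 & b_2=5 & b_2\geq6\\ \hline
\Comp\text{ Hausdorff} & 1&2&3&3\\
\Comp\text{ non-Hausdorff} & \text{does not occur}&3&3&4
\end{array}
\]
In particular, it equals $4$ for K3 surfaces, their Hilbert schemes,
generalized Kummer varieties and the two examples of O'Grady.
\end{corollary}

If we only ask to connect two complex manifolds up to isomorphism, the
K\"ahler cones cease to be an obstruction, and even the angles can be
prescribed.

\begin{theorem}\label{t:two}
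Let $M$ be any compact hyperk\"ahler manifold, and let $X$, $Y$ be the complex
manifolds given by two points of $\Comp$. Then there are hyperk\"ahler
structures $(g,I,J,K)$ and $(g',I,J',K')$ on $M$, with the same $I$, such that
\[ (M,J)\cong X,\qquad (M,J')\cong Y. \]
If $M$ is simple and $b_2\geq4$, then $(M,I)$ can be chosen without curves
and divisors. In this case, for any $X$ and very general $Y$, no single
hyperk\"ahler structure induces both $X$ and $Y$.
\end{theorem}

For example, any two K3 surfaces are hyperk\"ahler rotations of one K3 surface.

\section{An outline of proofs.}

For simple $M$, the Torelli theorem and the description of the K\"ahler cone
turn twistor paths into linear algebra (Section \ref{s:per}). Theorem
\ref{t:dist} then comes from separation of convex cones (Section
\ref{s:dist}).

Theorem \ref{t:two} uses the dynamics of the monodromy group, an idea due to
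Verbitsky \cite{V3}. Density of orbits is not sufficient here, since periods
of maximal Picard rank have closed orbits. We use mixing to produce a common
perpendicular to two period planes which is compatible with both K\"ahler
cones. A congruence condition ensures that the two resulting lines meet in
$\Comp$, and not only in the period domain (Section \ref{s:rot}).

A general $M$ is a finite quotient of a product of a torus and simple
manifolds. A twistor line turns all factors through the same angle, so paths
in the factors can be combined only if their angles agree. We therefore keep
track of angles, and of a finite group action, for the simple factors
(Section \ref{s:rot}) and for the torus (Section \ref{s:flat}). The factors
are put together in Section \ref{s:prod}.

Three standard results on arithmetic groups are used. An arithmetic subgroup
of a semisimple group is a lattice (\cite{PR}, Ch.~4). For an indefinite
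lattice $\Lambda$ of rank at least $4$ and almost all primes $l$, the
reduction mod $l$ of a finite index subgroup of $SO(\Lambda)$ contains the
kernel of the spinor norm (strong approximation, \cite{PR}, Ch.~7). Finally,
for a connected non-compact simple Lie group with finite centre, the matrix
coefficients of a unitary representation without invariant vectors vanish at
infinity (the Howe--Moore theorem, \cite{Z}, Theorem 2.2.20).

\section{Periods and K\"ahler cones.}\label{s:per}

Let $S$ be a simple hyperk\"ahler manifold with a fixed complex structure,
and $\mathfrak M$ its component of the marked moduli space. We need the
following known results.

\begin{theorem}\label{t:known}
(i) (\cite{AV1}, Corollary 5.13, Theorem 6.2) There is a set of classes of
negative square in $H^2(S,\Z)$, called {\bf MBM classes}, with the following
property. For each $x\in\mathfrak M$, the K\"ahler cone is a connected
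component of the set of positive vectors in $P_x^\perp$ which are orthogonal
to no MBM class of $P_x^\perp$.

(ii) (\cite{V2}, \cite{H2}; see \cite{Ma}, Theorem 2.2) The period map from
$\mathfrak M$ to the space of oriented positive planes is a surjective local
homeomorphism. A point is Hausdorff if and only if it is alone in its fibre,
if and only if its K\"ahler cone is a whole component of the set of positive
vectors in $P_x^\perp$.

(iii) (\cite{AV2}, Theorem 4.9) The map taking a hyperk\"ahler structure to
$\la\omega_I,\omega_J,\omega_K\ra$ identifies twistor lines with the positive
$3$-spaces orthogonal to no MBM class. These $3$-spaces form an open set.

(iv) (\cite{V2}; \cite{Ma}, Theorem 1.3) The monodromy group, that is, the
stabilizer of $\mathfrak M$ in $O(H^2(S,\Z))$, has finite index. A monodromy
operator which preserves the Hodge structure and a K\"ahler class of
$x\in\mathfrak M$ is induced by an automorphism.
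\end{theorem}

Let a finite group $G$ act on $S$ by automorphisms preserving the holomorphic
symplectic form. The reader interested only in simple manifolds may take $G$
trivial. Put $\Lambda=H^2(S,\Z)^G$ and $V=\Lambda\otimes\R$. Since $S$ has an
invariant K\"ahler class, $V$ contains the $3$-space of a twistor line, and
has signature $(3,m)$ with $m\geq0$. From now on, orthogonal complements are
taken in $V$, and $\Kah(x)$ is the set of K\"ahler classes of $x$ lying in
$V$. Put
\[ B=\{x\in\mathfrak M\ |\ P_x\subset V,\ \Kah(x)\neq\emptyset\}. \]
An element of $SO(\Lambda)$ acting trivially on $\Lambda^*/\Lambda$ extends,
by the identity on the complementary lattice, to an isometry of $H^2(S,\Z)$
commuting with $G$. By (iv), a finite index subgroup of $SO(\Lambda)$
therefore acts on $B$ by change of marking.

Let $\Delta$ be the set of orthogonal projections to $V$ of the MBM classes.
These are rational vectors, and they are non-zero by (iii). Call a subspace
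of $V$ {\bf free} if no element of $\Delta$ is orthogonal to it. Theorem
\ref{t:known} and the Calabi--Yau theorem give two rules.

\begin{itemize}
\item[(A)] Each free positive $3$-space $W\subset V$ defines a twistor line
$\ell_W\subset B$, whose points correspond bijectively to the oriented planes
of $W$. The spaces $W$ with $x\in\ell_W$ are exactly the spaces
$P_x+\R\omega$ with $\omega\in\Kah(x)$.
\item[(B)] Over a free positive plane $R\subset V$ there are just two points
$w,\bar w$ of $B$. Every positive $3$-space $W\supset R$ is free, and $\ell_W$
passes through both points.
\end{itemize}

In $B$, the relation $\sim_\theta$ refers to the lines $\ell_W$ with
$W\subset V$. The angle between two points of $\ell_W$ is the angle between
their oriented planes. Thus $\cos\theta=\det((p_i,q_j))$, where $p_1,p_2$ and
$q_1,q_2$ are oriented orthonormal bases of these planes. The words
{\bf very general} mean ``outside a countable union of proper real algebraic
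subsets''.

\section{The twistor distance.}\label{s:dist}

In this section $M=S$ is simple and $G$ is trivial, so $B=\Comp$.

\begin{lemma}\label{l:bridge}
Let $W,W'$ be free positive $3$-spaces with $W\cap W'\neq0$. Then some twistor
line meets both $\ell_W$ and $\ell_{W'}$.
\end{lemma}

\begin{pf}
Choose non-zero vectors $e\in W\cap W'$, $r\in W\cap e^\perp$ and
$r'\in W'\cap\la e,r\ra^\perp$. They are positive and pairwise orthogonal, so
$\la e,r,r'\ra$ is a positive $3$-space. It stays so when $r$ and $r'$ are
moved slightly in $W$ and $W'$. An element of $\Delta$ is orthogonal to only
one plane of $W$, and to only one plane of $W'$. Hence we may assume that
$\la e,r\ra$ and $\la e,r'\ra$ are free. Now apply (B).
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:dist}]
Write $P=P_x$ and $Q=P_y$. The sets $C_x=P+\Kah(x)$ and $C_y=Q+\Kah(y)$ are
open convex cones in $V$, with dual cones $N_x$ and $N_y$. By the separation
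theorem,
\begin{equation}\label{e:opp}
x,y\text{ are opposed}\iff C_x\cap C_y=C_x\cap(-C_y)=\emptyset.
\end{equation}

{\it Lower bounds.} Let $W_1,\dots,W_n$ define a path from $x$ to $y$.
Consecutive spaces share a plane, so
\[ \dim(W_1+\dots+W_n)\leq n+2,\qquad \dim(W_1\cap\dots\cap W_n)\geq4-n. \]
Hence $n\geq k$. If $n=k$, then $P+Q=\sum W_i$, and this space meets both
K\"ahler cones by (A).

If $n\leq k+1$, then $\dim(W_1\cap W_n)>2-k=\dim(P\cap Q)$. Take
$v\in W_1\cap W_n$ outside $P\cap Q$, say $v\notin P$. After a change of
sign, $v\in C_x$. Also $v$ lies in the closure of $C_y$ or of $-C_y$. Since
$C_x$ is open, $x$ and $y$ are not opposed.

Finally, suppose $k=0$ and $n\leq2$. Then $\ell_{W_1}$ and $\ell_{W_n}$
coincide, or meet at a point with plane $W_1\cap W_n=P$. In both cases
$y\in\{x,\bar x\}$, which was excluded.

{\it Upper bounds.} Take any lines $\ell_W\ni x$ and $\ell_{W'}\ni y$. If
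$k\leq1$, Lemma \ref{l:bridge} gives $d\leq3$. If $k=2$, choose a free plane
$R\subset W$ and a non-zero $e\in W'\cap R^\perp$. The space $R+\R e$ is
positive, and its line meets $\ell_W$ by (B). Lemma \ref{l:bridge}, applied
to $R+\R e$ and $W'$, gives $d\leq4$. This settles $k=0$, and shows
$d\leq k+2$ for $k=1,2$.

Suppose $x,y$ are not opposed. By \eqref{e:opp}, we can choose a very general
$v$ in $C_x\cap C_y$ or in $C_x\cap(-C_y)$. The spaces $P+\R v$ and $Q+\R v$
define lines through $x$ and $y$. If $k=1$, they share the free plane
$(P\cap Q)+\R v$, so $d\leq2$. If $k=2$, Lemma \ref{l:bridge} gives $d\leq3$.

Suppose $P+Q$ meets both K\"ahler cones. If $k=1$, then $\ell_{P+Q}$ contains
$x$ and $y$. Let $k=2$. The open subsets $P\cap C_y\subset P$ and
$Q\cap C_x\subset Q$ are non-empty; take very general vectors $p$ and $q$ in
them. The spaces $P+\R q$ and $Q+\R p$ define lines through $x$ and $y$, and
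share the plane $\la p,q\ra$. An element of $\Delta$ orthogonal to this plane
would be orthogonal to $P+Q$, which contains the free space $P+\R q$. So
$\la p,q\ra$ is free, and $d\leq2$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{c:diam}]
By Theorem \ref{t:known}, $\Comp$ is Hausdorff exactly when
$\Delta=\emptyset$, and exactly when there are no pairs $y\neq x,\bar x$ with
$k=0$. If $b_2=3$, then $\Delta=\emptyset$ and $\Comp$ is one line.

Let $x,y$ be opposed, and take non-zero $z_\pm\in N_x\cap(\pm N_y)$. Neither
$N_x$ nor $N_y$ contains a line, so $z_+$ and $z_-$ are linearly independent.
They lie in $(P_x+P_y)^\perp$, whence $b_2\geq k+4$. Moreover
$\Delta\neq\emptyset$. Otherwise $N_x$ and $N_y$ would be closed Lorentzian
cones, giving both $(z_+,z_-)>0$ and $(z_+,-z_-)>0$. Note also that
$P_x+P_y=V$ when $b_2=4$ and $k=2$. Theorem \ref{t:dist} now gives all the
upper bounds, and the values for $b_2=4$.

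If $b_2\geq5$, choose $x,y$ with $P_x+P_y$ of signature $(2,2)$. This space
misses $\Kah(x)$, so $d(x,y)\geq3$.

Let $b_2\geq6$ and $z\in\Delta$. Choose a positive $h\in z^\perp$. The space
$\la h,z\ra^\perp$ has signature $(2,b_2-4)$, so it contains positive planes
$P,Q$ with $P\cap Q=0$. Fix a small $\varepsilon>0$ and take a very general
$\omega\in P^\perp$ near $h-\varepsilon z$. By (A), there is $x$ with $P_x=P$
and $\omega\in\Kah(x)$. The cone $\Kah(x)$ misses $h^\perp$ and $z^\perp$, so
$h,z\in N_x$. Using $Q$ and $h+\varepsilon z$, we find $y$ with $h,-z\in N_y$.
These points are opposed and $k=2$, so $d(x,y)=4$.

The listed deformation types have MBM classes, given by $(-2)$-curves and by
the exceptional divisors in their standard constructions. They all have
$b_2\geq7$.
\end{pf}

\section{Hyperk\"ahler rotations.}\label{s:rot}

We return to an arbitrary $G$. By the singular value decomposition, two
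positive planes $P,Q\subset V$ have orthonormal bases with
\[ (p_i,q_j)=\sigma_i\delta_{ij},\qquad 0\leq\sigma_1\leq\sigma_2. \]
Suppose $\sigma_1<1$. Then
\begin{equation}\label{e:perp}
R(P,Q)=\la p_1,q_1\ra,\quad W(P,Q)=P+\R q_1,\quad W'(P,Q)=Q+\R p_1
\end{equation}
are positive, because $p_2$ and $q_2$ are orthogonal to $R(P,Q)$. The plane
$R(P,Q)$ makes a right angle with $P$ in $W(P,Q)$, and with $Q$ in $W'(P,Q)$.
The unit vectors $p_2,q_2$ lie in the space $R(P,Q)^\perp$ of signature
$(1,m)$. Hence $\sigma_2\geq1>\sigma_1$, and the spaces \eqref{e:perp} depend
only on $P$ and $Q$.

\begin{definition}
A pair $(x,y)$ is {\bf flexible} if, for almost all $(\theta,\theta')$ in some
neighbourhood of $(\pi/2,\pi/2)$, there is $w$ with
$x\sim_\theta w\sim_{\theta'}y$.
\end{definition}

\begin{proposition}\label{p:flex}
For any $x,y\in B$ there is a flexible pair $(x',y')$ with $x\rot x'$ and
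$y\rot y'$. The planes of $x'$, $y'$ and of the points $w$ can be taken
orthogonal to no non-zero vector of $\Lambda$.
\end{proposition}

\begin{pf}
Take $\omega\in\Kah(x)$, $\omega'\in\Kah(y)$, and non-zero vectors
$p\in P_x\cap\omega'^\perp$, $q\in P_y\cap p^\perp$. The planes
$P=\la p,\omega\ra$ and $Q=\la q,\omega'\ra$ have $\sigma_1=0$, since
$p\perp Q$. Move $p,\omega,q,\omega'$ slightly in
$P_x,\Kah(x),P_y,\Kah(y)$, so that $p+\omega$ and $q+\omega'$ become very
general in $V$. Then $\sigma_1<1$, and no non-zero vector of $\Lambda$ is
orthogonal to $P$ or to $Q$. Let $x',y'$ be points over $P,Q$. By (A) and
(B), $x\rot x'$ and $y\rot y'$.

For small $a,b$, let $R_{ab}$ be the plane with oriented basis $p_1+ap_2$,
$q_1+bq_2$. The $3$-spaces $P+R_{ab}$ and $Q+R_{ab}$ are positive, being close
to $W(P,Q)$ and $W'(P,Q)$. For $a$ outside a countable set, no non-zero vector
of $\Lambda$ is orthogonal to $p_1+ap_2$. By (B), the point $w$ over $R_{ab}$
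then satisfies $x'\sim_\theta w\sim_{\theta'}y'$, where
\[ \cos\theta=\pm\frac{\sigma_2b-\sigma_1a}{\nu},\qquad
   \cos\theta'=\pm\frac{\sigma_1b-\sigma_2a}{\nu}. \]
Here the signs are fixed, and $\nu=\nu(a,b)>0$ is the area spanned by the
basis of $R_{ab}$. Since $\sigma_1<\sigma_2$, the map
$(a,b)\mapsto(\theta,\theta')$ is a local diffeomorphism at the origin.
\end{pf}

In the next two lemmas $m\geq1$, $\mathcal G$ is the identity component of
$SO(V)$, and $\Gamma$ is any finite index subgroup of
$SO(\Lambda)\cap\mathcal G$ which acts on $B$.

\begin{lemma}\label{l:mix}
Let $x,y\in B$, $P=P_x$, $Q=P_y$. There is $\gamma\in\Gamma$ such that the
pair $(P,\gamma Q)$ has $\sigma_1<1$, and the spaces $W(P,\gamma Q)$ and
$W'(P,\gamma Q)$ define twistor lines through $x$ and $\gamma y$ respectively.
\end{lemma}

\begin{pf}
Fix a positive $3$-space $W_0$ with orthonormal basis $e_1,e_2,e_3$, and
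$f\in W_0^\perp$ with $(f,f)=-1$. Put $u=e_1+f$ and $v=e_1-f$. Let
$a_t\in\mathcal G$ multiply $u$ by $e^t$ and $v$ by $e^{-t}$, and act trivially
on $\la u,v\ra^\perp$. Writing $p^0$ for the projection of $p$ to
$\la u,v\ra^\perp$, we have
\begin{equation}\label{e:boost}
a_tp=\tfrac12e^t(p,v)\,u+p^0+\tfrac12e^{-t}(p,u)\,v.
\end{equation}
Let $P_n\to\la e_1,e_2\ra$, $Q_n\to\la e_1,e_3\ra$, $t_n\to+\infty$, and write
$a=a_{t_n}$. We claim that $\sigma_1(P_n,aQ_n)\to0$ and
\begin{equation}\label{e:lim}
W(P_n,aQ_n)\to W_0,\qquad a^{-1}W'(P_n,aQ_n)\to W_0.
\end{equation}

Choose orthonormal bases $p',p''$ of $P_n$ and $q',q''$ of $Q_n$ with
$(p',u)=(q',v)=0$, tending to $e_2,e_1$ and to $e_3,e_1$ respectively. By
\eqref{e:boost}, $a^{-1}p'\to e_2$ and $aq'\to e_3$. Therefore $(p',aq')$,
$(p',aq'')$ and $(p'',aq')$ tend to zero, while $e^{-t_n}(p'',aq'')\to1/2$.
In particular $\sigma_1\to0$.

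Write the first singular vectors as $p_1=\alpha p'+\beta p''$ and
$q_1=a(\alpha'q'+\beta'q'')$. The numbers $|(p_1,aq'')|$ and $|(p'',q_1)|$ are
at most $\sigma_1$, so $\beta$ and $\beta'$ are $o(e^{-t_n})$. The norms of
$a^{\pm1}$ are $O(e^{t_n})$. Hence, up to sign, $q_1\to e_3$ and
$a^{-1}p_1\to e_2$. This proves \eqref{e:lim}.

Now take lines $\ell_{W_x}\ni x$ and $\ell_{W_y}\ni y$, and $g,h\in\mathcal G$
with
\[ g\la e_1,e_2\ra=P,\quad gW_0=W_x,\quad h\la e_1,e_3\ra=Q,\quad hW_0=W_y. \]
The Lie group $\mathcal G$ is simple and non-compact, so $a_t$ is mixing on
$\Gamma\backslash\mathcal G$ by the Howe--Moore theorem. Hence there are
$g_n\to g$, $h_n\to h$ and $t_n\to+\infty$ with
$\gamma_n=g_na_{t_n}h_n^{-1}\in\Gamma$. Applying \eqref{e:lim} to
$P_n=g_n^{-1}P$ and $Q_n=h_n^{-1}Q$, we get
\[ P\subset W(P,\gamma_nQ)\to W_x,\qquad
   Q\subset\gamma_n^{-1}W'(P,\gamma_nQ)\to W_y. \]
Since $\Kah(x)$ and $\Kah(y)$ are open, (A) shows that these spaces define
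lines through $x$ and $y$ for large $n$.
\end{pf}

The two lines of Lemma \ref{l:mix} need not meet, because their common plane
may fail to be free. The next lemma excludes this on a coset of a congruence
subgroup.

\begin{lemma}\label{l:cong}
Let $P,Q\subset V$ be positive planes. There are $\gamma_0\in\Gamma$ and a
finite index subgroup $\Gamma'\subset\Gamma$ with the following property. If
$\gamma\in\Gamma'\gamma_0$ and $(P,\gamma Q)$ has $\sigma_1<1$, then every
rational vector orthogonal to $R(P,\gamma Q)$ is orthogonal to
$W(P,\gamma Q)$.
\end{lemma}

\begin{pf}
Fix orthonormal bases $u_1,u_2$ of $P$ and $v_1,v_2$ of $Q$. Let
$\mathcal O\subset\R$ be an integrally closed finitely generated ring
containing their coordinates in a basis of $\Lambda$, and let $F$ be its
fraction field. Put $b(\gamma)=((u_i,\gamma v_j))\in M_2(\mathcal O)$. For a
$2\times2$ matrix $b$, the characteristic polynomial of $bb^t$ has
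discriminant $\delta(b)=\delta_+\delta_-$, where
\[ \delta_\pm=\tr(bb^t)\pm2\det b=(b_{11}\pm b_{22})^2+(b_{12}\mp b_{21})^2. \]

It suffices to arrange that $\delta(b(\gamma))$ is not a square in $F$.
Indeed, let a rational vector $z$ be orthogonal to $R(P,\gamma Q)$ but not to
$P$. Then $p_1$ is proportional to $(z,u_2)u_1-(z,u_1)u_2$. So
$b(\gamma)b(\gamma)^t$ has an eigenvector over $F$, and its discriminant is a
square in $F$.

There are infinitely many primes $l$ admitting a homomorphism
$\mathcal O\to\F_l$: map $\mathcal O$ to a number field and use split primes.
Fix a large such $l$, and let $d$ be the discriminant of $\Lambda$. The
polynomial
\[ ((n+1)^2-d)((n-1)^2-d) \]
in $n$ is a product of two distinct monic separable quadratics, so it is not
a square. By Weil's bound for character sums, its value at some $n\in\F_l$ is
a non-square. Every element of $\F_l$ is a sum of two squares, so there is
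$b\in M_2(\F_l)$ with $\delta_\pm=(n\pm1)^2-d$. Then $\det b=n$ and
$\tr(bb^t)=n^2+1-d$, whence
\[ \det\begin{pmatrix}1&b\\ b^t&1\end{pmatrix}=\det(1-bb^t)=d. \]

The $4$-dimensional quadratic space with this Gram matrix therefore embeds in
$\Lambda/l\Lambda$, even when $\Lambda$ has rank $4$. By Witt's theorem, there
is $g\in O(\Lambda/l\Lambda)$ with $(\bar u_i,g\bar v_j)=b_{ij}$, where bars
denote reduction. The space $\la\bar v_1,\bar v_2\ra^\perp$ is non-degenerate
of dimension at least $2$. Multiplying $g$ on the right by reflections in
vectors of this space, we make its determinant and spinor norm trivial. By
strong approximation, $g$ is the reduction of some $\gamma_0\in\Gamma$.

Let $\Gamma'$ be the kernel of reduction mod $l$. For
$\gamma\in\Gamma'\gamma_0$, the element $\delta(b(\gamma))$ reduces to a
non-square. It is thus not a square in $\mathcal O$, nor in $F$, as
$\mathcal O$ is integrally closed.
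\end{pf}

\begin{proposition}\label{p:two}
Let $m\geq0$, and let $\Gamma\subset SO(\Lambda)$ be a finite index subgroup
acting on $B$. For any $x,y\in B$ there are $\gamma\in\Gamma$ and $w\in B$ with
$x\rot w\rot\gamma y$. If $m\geq1$, one can ensure that
$\Lambda\cap P_w^\perp$ is orthogonal to a K\"ahler class of $w$.
\end{proposition}

\begin{pf}
If $m=0$, then $B$ is one sphere, and we take $\gamma=1$. Let $m\geq1$. We may
assume $\Gamma\subset\mathcal G$. Take $\Gamma'$ and $\gamma_0$ from Lemma
\ref{l:cong} for the planes $P_x,P_y$, and apply Lemma \ref{l:mix} to
$\Gamma'$, $x$ and $\gamma_0y$. We obtain $\gamma\in\Gamma'\gamma_0$ and lines
$\ell_W\ni x$, $\ell_{W'}\ni\gamma y$. The spaces $W,W'$ share the plane
$R=R(P_x,\gamma P_y)$, which is at right angles to $P_x$ and to $\gamma P_y$.
Every rational vector orthogonal to $R$ is orthogonal to the free space $W$.
So $R$ is free, and by (B) either point $w$ over $R$ has the required
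properties.
\end{pf}

\section{The flat factor.}\label{s:flat}

Let a finite group $G$ act on a real torus $T$ by affine maps preserving a
flat hyperk\"ahler structure $(g_0,I_0,J_0,K_0)$. Put $U=H_1(T,\R)$ and
$A=\operatorname{End}_G(U)$. The algebra $A$ is a product of matrix algebras
$M_k(\KK)$ with $\KK=\R,\C$ or $\Hq$.

Let $B_0$ be the connected component of $I_0$ in $\{I\in A\ |\ I^2=-1\}$.
Nearby $I,I'$ are conjugate by the element $(1-I'I)/2$, which is close to $1$.
Hence $B_0$ is an orbit of the identity component of $A^\times$, and each
$I\in B_0$ anticommutes with some $J\in B_0$. Averaging a metric, we see that
any such pair is part of a $G$-invariant flat hyperk\"ahler structure.
Accordingly, $I\sim_\theta I'$ in $B_0$ means $II'+I'I=-2\cos\theta$.

For a pair $I,I'$ put
\[ t=-\tfrac12(II'+I'I),\qquad D=\tfrac12(II'-I'I). \]
Then $t$ commutes with $I$ and $I'$, $D$ anticommutes with both, and
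$D^2=t^2-1$. Call the pair {\bf regular} if $Iv$ and $I'v$ are linearly
independent over $\R$ for all $v\neq0$. This says that $II'$ has no real
eigenvalue. Since $I'I=(II')^{-1}$, it also says that $t$ has no real
eigenvalue $\tau$ with $|\tau|\geq1$.

\begin{lemma}\label{l:reg}
Let $(I,I')$ be regular. For all $(\theta,\theta')$ in a neighbourhood of
$(\pi/2,\pi/2)$, there is $J$ with $I\sim_\theta J\sim_{\theta'}I'$.
\end{lemma}

\begin{pf}
Put $c=\cos\theta$ and $c'=\cos\theta'$. The spectrum of $1-t^2$ misses
$(-\infty,0]$. So for small $c,c'$ the operator $1-t^2-c^2-c'^2+2cc't$ has a
square root $s$ which is a real polynomial in $t$. Set
\[ J=(1-t^2)^{-1}\big((c-c't)I+(c'-ct)I'+sD\big). \]
Then $IJ+JI=-2c$, $I'J+JI'=-2c'$, and
$J^2=-(1-t^2)^{-1}(c^2+c'^2-2cc't+s^2)=-1$.
\end{pf}

\begin{proposition}\label{p:flatflex}
For any $I,I'\in B_0$ there is a regular, hence flexible, pair $(J,J')$ with
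$I\rot J$ and $I'\rot J'$.
\end{proposition}

\begin{pf}
We treat each factor $\operatorname{End}_\KK(E)$ of $A$ separately. The set of
pairs $(I,I')$ satisfying the conclusion is open and invariant under
simultaneous conjugation. Conjugation by a one-parameter group adapted to a
Jordan--H\"older filtration degenerates any pair, inside $B_0\times B_0$, to a
pair acting semisimply on $E$. So we may assume that $E$ is a semisimple
module.

Then $E=E_{\rm reg}\oplus\bigoplus_\tau E_\tau$, where the pair is regular on
$E_{\rm reg}$, and the $E_\tau$ are the eigenspaces of $t$ with $\tau$ real,
$|\tau|\geq1$. For $|\tau|>1$, the operators $I,I'$ generate $M_2(\R)$ on
$E_\tau$. On $E_{\pm1}$ we have $D^2=0$. As $\ker D$ is a submodule, $D$
vanishes on each simple summand of $E_{\pm1}$, so $I'=\pm I$ there.

If a complex structure $J$ on a summand anticommutes with both $I$ and $I'$,
then $(J,JI')$ solves the problem on that summand, because anticommuting pairs
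are regular. By Lemma \ref{l:reg}, such a $J$ exists on $E_{\rm reg}$.

Let $\KK=\C$ or $\Hq$. For $|\tau|>1$ write $E_\tau=\R^2\otimes_\R E'$, with
$I,I'$ acting on $\R^2$. Choose a $\KK$-linear operator $\iota$ on $E'$ with
$\iota^2=-1$, and take $J=\iota D/\sqrt{\tau^2-1}$. On $E_{\pm1}$ we only need
$J$ anticommuting with $I$. Over $\Hq$ it exists, because $I$ is conjugate to
the scalar matrix $i$. Over $\C$ it exists if the trace $a_\pm$ of $I$ on
$E_{\pm1}$ is zero. Both $I$ and $I'$ are traceless on $E$ and on the other
summands, where they anticommute with invertible operators. Thus
$a_++a_-=a_+-a_-=0$, as required.

Let $\KK=\R$. Each $E_\tau$ is a sum of invariant planes. On such a plane $I$
and $I'$ define the same orientation if $\tau\geq1$, and opposite orientations
if $\tau\leq-1$. On $E$ and on $E_{\rm reg}$ they define the same orientation,
being joined by a path of complex structures. Both of these spaces are
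quaternionic, so their dimensions are divisible by $4$. Hence the number of
planes of each kind is even.

Group the planes in pairs of the same kind, and change the sign of $I'$ where
necessary. We are reduced to $E=\Hq$, $I=i$ and $I'=hih^{-1}$, where
quaternions act by left multiplication and $h$ is a positive diagonal matrix
in the basis $1,i,j,k$. Positive diagonal matrices of the forms $(a,a,b,b)$,
$(a,b,a,b)$, $(a,b,b,a)$ commute with $i$, $j$, $k$ respectively, and generate
all positive diagonal matrices. So we may assume $h=h_jh_k$, with diagonal
$h_j$, $h_k$ commuting with $j$, $k$. Take $J=j$ and
$J'=hkh^{-1}=h_jkh_j^{-1}$. Then consecutive terms of $I,J,J',I'$ anticommute.
\end{pf}

\begin{proposition}\label{p:flattwo}
Let $\Gamma$ have finite index in $\Aut_G(H_1(T,\Z))$. For any $I,I'\in B_0$
there are $\gamma\in\Gamma$ preserving $B_0$, and $J\in B_0$, with
$I\rot J\rot\gamma I'\gamma^{-1}$.
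\end{proposition}

\begin{pf}
In a factor of $A$ isomorphic to $\Hq$, any two complex structures anticommute
with a third. So we discard these factors and the corresponding summands of
$U$. Let $\mathcal G=\prod SL_k(\KK)$ be the product over the remaining
factors. It acts transitively on $B_0$. The elements of $\Gamma$ of reduced
norm one project to a lattice $\Gamma_1\subset\mathcal G$, since the discarded
groups $SL_1(\Hq)$ are compact.

Let $\alpha=g_0(I_0\cdot,\cdot)$ and $\beta=g_0(J_0\cdot,\cdot)$. Consider the
open sets
\begin{align*}
O&=\{L\in B_0\ |\ \alpha(v,Lv)>|\beta(v,Lv)|\text{ for all }v\neq0\}\ni I_0,\\
O'&=\{L\in B_0\ |\ \beta(v,Lv)>|\alpha(v,Lv)|\text{ for all }v\neq0\}\ni J_0.
\end{align*}
Every pair in $O\times O'$ is regular. Both sets are invariant under the
subgroup $\mathcal N\subset\mathcal G$ preserving $\alpha$ and $\beta$.

Write a factor of $A$ as $\Hq\otimes A'$, where $\Hq$ is generated by $I_0,J_0$
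and $A'\neq\R$ is its centralizer. The simple algebra $A'$ is stable under
adjoints. If all its elements were symmetric, it would be $\R$. So it contains
a skew element $\xi\neq0$. The operator $K_0\xi$ is symmetric and anticommutes
with $I_0$ and $J_0$. Hence $\exp(\R K_0\xi)$ is an unbounded subgroup of
$\mathcal N$ in this factor.

The Howe--Moore theorem, applied to each factor, shows that $\mathcal N$ is
ergodic on $\Gamma_1\backslash\mathcal G$. The sets
$\mathcal U=\{g\ |\ g^{-1}Ig\in O\}$ and
$\mathcal U'=\{g\ |\ g^{-1}I'g\in O'\}$ are open, non-empty and right
$\mathcal N$-invariant. So $\mathcal U$ meets $\gamma\,\mathcal U'$ for some
$\gamma\in\Gamma_1$. Then $(I,\gamma I'\gamma^{-1})$ is regular, and Lemma
\ref{l:reg} applies.
\end{pf}

\section{Products and quotients.}\label{s:prod}

Let $S$, $G$, $B$ be as in Section \ref{s:per}. A point of $B$ records the
action of $G$ only on cohomology, and we have to lift it to the manifold. Let
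$\tilde B$ be the set of $G$-invariant complex structures on $S$ whose marked
class lies in $B$, taken modulo $G$-equivariant isotopy.

\begin{lemma}\label{l:lift}
The map $\tilde B\to B$ has a section $\psi$, passing through the given
complex structure, with the following properties.

(a) Locally, $\psi$ is given by the $G$-fixed part of the Kuranishi family.

(b) If a $G$-invariant hyperk\"ahler structure induces one complex structure
in $\psi(B)$, then all its induced complex structures lie in $\psi(B)$.

(c) For $\gamma$ in a finite index subgroup of $SO(\Lambda)$ and all $x\in B$,
the structures $\psi(x)$ and $\psi(\gamma x)$ are $G$-equivariantly
biholomorphic.
\end{lemma}

\begin{pf}
First, $B$ is connected and all its coverings are trivial. Indeed, the space
of positive $3$-spaces in $V$ is contractible. The free ones form an open
subset, whose complement is a countable union of submanifolds of codimension
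$3$. By transversality, this subset is connected and simply connected. So is
the $S^2$-bundle $\mathcal I=\{(x,W)\ |\ x\in\ell_W\}$ over it. The projection
$\mathcal I\to B$ is continuous and surjective. It is open because the
K\"ahler condition is open, and its fibres $\Kah(x)/\R_{>0}$ are connected.
Hence the sections of a covering pulled back to $\mathcal I$ descend to $B$.

For $x=(X,\eta)\in B$, let $G_x$ be the group of automorphisms of $X$ which
act on $H^2$, via $\eta$, as elements of $G$. By Theorem \ref{t:known} (iv),
it is an extension of the image of $G$ in $O(H^2(S,\Z))$ by the group
$\Aut_0(X)$ of automorphisms acting trivially on $H^2$. The latter is finite
(\cite{H1}, Proposition 9.1) and is a deformation invariant (\cite{HT},
Theorem 2.1). So the order of $G_x$ does not depend on $x$.

The group $G_x$ acts on the Kuranishi family of $X$. Its fixed locus in the
base consists of the points with period plane in $V$. This locus is a
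neighbourhood of $x$ in $B$, which we take to be a ball. Over it the family
has a $G_x$-equivariant smooth trivialization, unique up to equivariant
isotopy. In particular, restriction $G_x\to G_{x'}$ to a nearby fibre is
injective, hence bijective.

The fibre of $\tilde B$ over $x$ is the set of pairs $(\rho,\varphi)$ modulo
$\Aut_0(X)$. Here $\rho:G\to G_x$ is a homomorphism lifting the action on
$H^2$, and $\varphi$ is an equivariant isotopy class of $\rho$-equivariant
diffeomorphisms $S\to X$ inducing $\eta$. The trivializations above identify
nearby fibres, and make $\tilde B\to B$ a covering. Let $\psi$ be its section
through the given structure. Then (a) holds by construction.

A $G$-invariant twistor family is locally an equivariant pull-back of the
Kuranishi family. So it defines a continuous lift of its line to $\tilde B$,
which proves (b).

The $\Aut_0(X)$-conjugacy classes of $\rho$ alone form a finite covering of
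$B$. The changes of marking from Section \ref{s:per} commute with $G$, so they
act on this covering and permute its finitely many sections. A subgroup of
finite index fixes the section determined by $\psi$. This proves (c).
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:four}]
Fix any complex structure $I$ of hyperk\"ahler type on $M$. By the
decomposition theorem (\cite{B}, Th\'eor\`emes 1, 2), $(M,I)$ is the quotient
of a product $T\times\prod S_i$ of a torus and simple manifolds by a free
action of a finite group $G$. This action preserves a product hyperk\"ahler
structure, and hence the de Rham decomposition. So $G$ acts on $T$ by affine
maps and permutes the factors $S_i$.

Let $S_1,\dots,S_r$ represent the orbits. The stabilizer $G_j$ of $S_j$ acts
on it symplectically. Let $B_j$ and $\psi_j$ be the space and the section
attached to $(S_j,G_j)$. A point of $B_0$, together with $G_j$-invariant
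complex structures on the $S_j$, determines a $G$-invariant complex structure
on the product, and thus one on $M$. Hyperk\"ahler structures and equivariant
isotopies descend in the same way. Using the $\psi_j$, we obtain a map
\[ \Psi:\ B_0\times B_1\times\dots\times B_r\longrightarrow\Teich, \]
where $B_0$ is omitted if $T$ is a point. It has three properties.

(1) {\it If $x_j\sim_\theta y_j$ for all $j$, with the same $\theta$, then
$\Psi(x)\sim_\theta\Psi(y)$.} On each $S_j$, start from a representative $I_j$
of $\psi_j(x_j)$. Take the hyperk\"ahler structure in an invariant K\"ahler
class for which $I_j\cos\theta+J_j\sin\theta$ has marked class $y_j$. It is
$G_j$-invariant, by uniqueness in the Calabi--Yau theorem. Now form the product
with the flat structure on $T$, and use Lemma \ref{l:lift} (b).

(2) {\it A twistor line which meets the image of $\Psi$ lies in this image.}
Since $H^1(S_i)=0$, any K\"ahler class and any holomorphic $2$-form on the
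product are sums of pull-backs from the factors. By uniqueness in the
Calabi--Yau theorem, a hyperk\"ahler structure inducing $\Psi(x)$ therefore
comes, up to isotopy, from invariant structures on the factors. Apply Lemma
\ref{l:lift} (b) again.

(3) {\it The image of $\Psi$ contains the classes of all complex structures
close to $I$.} Denote tangent sheaves by $\Theta$. By Lemma \ref{l:lift} (a),
near the base point $\Psi$ is given by a family over a smooth base whose
Kodaira--Spencer map is an isomorphism onto
\[ H^1(T,\Theta_T)^G\oplus\bigoplus_{j=1}^rH^1(S_j,\Theta_{S_j})^{G_j}
   =H^1(M,\Theta_M). \]
This is thus the Kuranishi family. Every complex structure close to $I$ is
carried to one of its members by a diffeomorphism close to the identity
\cite{Ku}.

Let $x,y\in\prod B_j$. Propositions \ref{p:flex} and \ref{p:flatflex} give
flexible pairs $(x_j',y_j')$ with $x_j\rot x_j'$ and $y_j\rot y_j'$. There are
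finitely many factors, so one pair $(\theta,\theta')$ serves all of them. By
(1), we obtain a path
\[ \Psi(x)\rot\Psi(x')\sim_\theta\Psi(w)\sim_{\theta'}\Psi(y')\rot\Psi(y). \]

Together with (2), this shows that the image of $\Psi$ is the class of $I$ for
the equivalence relation of being joined by a twistor path. Since $I$ was
arbitrary, (3) shows that all these classes are open. They are connected, so
they are the components of $\Teich$. Hence the image of $\Psi$ is the whole
component of $I$, and $d\leq4$ on it. The assertion on Picard groups is
contained in Proposition \ref{p:flex}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:two}]
Let $X$ and $Y$ be given by $\Psi(x)$ and $\Psi(y)$. The group $T/T_{\rm tors}$
is uniquely divisible, so $H^1(G,T/T_{\rm tors})=0$. We can therefore choose
the origin of $T$ so that all translation parts of $G$ are $N$-torsion, for
some $N$. The elements of $\Aut_G(H_1(T,\Z))$ congruent to $1$ mod $N$ then
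commute with the action of $G$ on $T$.

Apply Proposition \ref{p:flattwo} to this subgroup, and Proposition
\ref{p:two} to the subgroups of Lemma \ref{l:lift} (c). By (1), we obtain
$\gamma=(\gamma_j)$ and $w$ with
\[ \Psi(x)\rot\Psi(w)\rot\Psi(\gamma y). \]
The equivariant biholomorphisms of the factors descend, so $\Psi(\gamma y)$ is
biholomorphic to $Y$. After an isotopy, the two hyperk\"ahler structures
induce the same representative $I$ of $\Psi(w)$. This is the first assertion.

Let $M$ be simple with $b_2\geq4$. By Proposition \ref{p:two}, we may assume
that all rational $(1,1)$-classes of $(M,I)$ are orthogonal to a K\"ahler
class. A divisor, or a curve (viewed in $H^2$ through the form), would give a
rational $(1,1)$-class pairing positively with it. So there are none.

Finally, if one hyperk\"ahler structure induces both $X$ and $Y$, then
$P_x\cap\gamma P_y\neq0$ for some $\gamma\in O(H^2(M,\Z))$. Since $b_2\geq4$,
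this fails for very general $y$.
\end{pf}

\section{Implications.}

{\bf 8.1 Admissible paths.}
Let $M$ be simple and $V=H^2(M,\R)$. Following \cite{V1}, \S5.2, a point is
{\bf of general type} for a twistor line through it if all its rational
$(p,p)$-classes are invariant under the corresponding $SU(2)$. A path is
{\bf admissible} if its ends and vertices are of general type for the adjacent
lines. These are the paths along which subvarieties and polystable bundles are
transported in \cite{V1}. The criterion for their existence given there
(Theorem 5.2) involves a connectedness hypothesis and no bound on the length.
Lemma \ref{l:bridge} yields an exact criterion.

\begin{theorem}
Let $x,y\in\Comp$ be of general type for lines $\ell_W$ and $\ell_{W'}$. They
are joined by an admissible path if and only if they have the same rational
$(p,p)$-classes for all $p$. In that case three lines suffice. For $b_2\geq5$
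this number is optimal.
\end{theorem}

\begin{pf}
The Lie algebra $\mathfrak{so}(V)=\bigwedge^2V$ acts on $H^*(M)$, with
$\bigwedge^2P_x$ generating the Hodge grading of $x$ (\cite{V1}, Theorem 2.2).
For a subspace $E\subset V$, let $\Inv(E)$ be the space of rational classes
killed by $\bigwedge^2E$. Then $\Inv(P_x)$ is the sum of the spaces of rational
$(p,p)$-classes, and general type means $\Inv(P_x)=\Inv(W)$. So the condition
is necessary.

Conversely, let $\Inv(W)=\Inv(W')=H$, and let
$\mathfrak h\subset\mathfrak{so}(V)$ be the annihilator of $H$. Decomposing it
under $\bigwedge^2W\subset\mathfrak h$, we get
\[ \textstyle \mathfrak h=\bigwedge^2W\oplus(W\otimes N)\oplus\mathfrak h',
\qquad N\subset W^\perp,\quad \mathfrak h'\subset\bigwedge^2W^\perp. \]
Put $E=W\oplus N$. Taking brackets gives $\bigwedge^2E\subset\mathfrak h$.
Also $\mathfrak h\cdot W\subset E$. The orthogonal projection $W\to W'$ is
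bijective, so $W'=(\bigwedge^2W')\cdot W\subset E$. Thus $\Inv(E')\supset H$
for every subspace $E'\subset W+W'$.

The plane $P_x$ is free, because a rational vector orthogonal to it is
orthogonal to $W$. Take a non-zero $e\in W'\cap P_x^\perp$. By (B), the space
$W_1=P_x+\R e$ defines a line through $x$, and $\Inv(W_1)=H$. Apply the proof
of Lemma \ref{l:bridge} to $W_1$, $W'$ and $e$, with $r,r'$ very general. A
class killed by $e\wedge r$ for two independent vectors $r\in P_x$ is killed by
$\bigwedge^2W_1$. Hence $\Inv(\la e,r\ra)=H$, and likewise
$\Inv(\la e,r'\ra)=H$. It follows that $\Inv(\la e,r,r'\ra)=H$. So the path
given by $W_1$, $\la e,r,r'\ra$, $W'$ is admissible.

A very general point $x$ has $\Inv(P_x)=\Inv(V)$, so it is of general type for
every line through it. For $b_2\geq5$, choose two such points whose planes span
a space of signature $(2,2)$. By Theorem \ref{t:dist}, they cannot be joined by
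two lines.
\end{pf}

\end{document}
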